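\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:gabi}}
\newtheorem*{introB}{Theorem~\ref{thm:no-hopf}}
\newtheorem*{introC}{Theorem~\ref{thm:hopf}}
\newtheorem*{introD}{Theorem~\ref{thm:bialgebra}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tu}{\mathbf{1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Bim}[1]{{}_{#1}\mathcal{M}_{#1}}
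\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\ev}{\mathsf{ev}}

\title{Closed categories are categories of bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18D15, 18C15, 18C35; Secondary: 16T05, 16T10, 18M50}

\begin{document}

\begin{abstract}
We solve the recognition problem for accessible normal gabi-monads on bimodules.
A linear closed monoidal category is the Eilenberg--Moore category of such a monad, over some unital algebra, if and only if it is locally presentable and its tensor product is accessible.
No fibre functor is assumed, and the monad can be chosen idempotent.
Hopf monads do not suffice here: they miss the comodules of every infinite-dimensional Hopf algebra.
They do suffice once the base algebra is only required to have enough idempotents.
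It follows that every small linear biclosed monoidal category is a full subcategory of bimodules that is stable under the tensor product and both internal homs, and that every bialgebra is monoidally Morita equivalent to a left Hopf algebroid over such a base.
We also construct a finite-dimensional normal gabi-algebroid that is not a bialgebroid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tannaka--Krein theory has two halves.
\emph{Reconstruction} starts from a monadic functor \(U\colon\cE\to\cC\) and expresses structure preserved by \(U\) in terms of its monad.
Tensor products correspond to bimonads~\cite{Moe02}, and tensor products together with internal homs correspond to Hopf monads~\cite{BV07,BLV11}.
Internal homs alone correspond to the \emph{gabi-monads} of Halbig, Saracco, and Zorman~\cite{HSZ26}, which extend the gabi-algebras of Berger, Saracco, and Vercruysse~\cite{BSV23}.
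See~\cite{Zor26} for a broad account of reconstruction, and~\cite{Dem26} for the lifting of Grothendieck--Verdier duality along a given functor.

\emph{Recognition} asks which categories admit such a functor to a standard base in the first place.
In noncommutative algebra, the standard base is the category \(\Bim{R}\) of bimodules over an algebra, with internal hom \(\Hom_R\); this is where Hopf algebroids live.
For tensor products there are classical answers.
Hayashi~\cite{Hay99} realises finite semisimple monoidal categories in bimodules, and Hai~\cite{Hai02} embeds abelian monoidal categories into bimodules under additional hypotheses.
In the rigid case, such embeddings preserve internal homs for free.
Without rigidity they need not: already the forgetful functor of a bialgebra is left closed only if there is an antipode.
The embedding theorems of Day~\cite{Day70,Day72} and Laplaza~\cite{Lap77} do preserve internal homs, but their targets are functor categories whose closed structure is built from the given one.

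\medskip
This paper settles recognition for internal homs.
We work linearly over a commutative ring.
Call a closed monoidal category \emph{presentably closed} if it is locally presentable and its tensor product is an accessible functor.
The last condition is automatic for biclosed categories.
Examples include quasi-coherent sheaves on a scheme, modules on a ringed space, modules or comodules over a bialgebra over a field, and all Day convolution categories.

\begin{introA}
A closed monoidal category is equivalent, as a closed category, to the algebras of an accessible normal gabi-monad on \(\Bim{R}\), for some unital algebra \(R\), if and only if it is presentably closed.
The monad can then be chosen idempotent.
\end{introA}

Thus every presentably closed category is a full reflective subcategory of some \(\Bim{R}\) that contains \(R\) and is stable under \(\Hom_R\).
This is an analogue of the Gabriel--Popescu theorem~\cite{GP64} for internal homs.
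It also shows that gabi-monads are needed, since the corresponding statement for Hopf monads fails even for \(\mathbb{Z}\)-graded vector spaces.

\begin{introB}
Let \(H\) be an infinite-dimensional Hopf algebra over a field.
For no unital algebra \(R\) is there a bimonad on \(\Bim{R}\) whose category of algebras is monoidally equivalent to the category of \(H\)-comodules.
\end{introB}

The obstruction disappears if the base algebra may have infinitely many orthogonal idempotents in place of a unit.

\begin{introC}
Every presentably closed category admits a fully faithful, strong monoidal, strong closed right adjoint functor to \(\Bim{R}\), for some algebra \(R\) with enough idempotents.
It is therefore the category of algebras of an idempotent left Hopf monad on \(\Bim{R}\).
The functor also preserves all right internal homs that exist.
\end{introC}

For small categories, this is a Cayley theorem for biclosed monoidal categories; see Corollary~\ref{cor:small}.
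It also has a consequence for classical objects.

\begin{introD}
The category of modules over any bialgebra over a field is monoidally equivalent to the category of modules over a left Hopf algebroid, whose base is an algebra with enough idempotents.
\end{introD}

Over a fixed base the situation is different.
Normal gabi-algebras over a commutative ring are Hopf algebras~\cite[Theorem~5.12]{BSV23}, whereas~\cite[Section~6]{HSZ26} contains idempotent normal gabi-monads that are not Hopf.
Theorem~\ref{thm:algebroid} shows that the result of~\cite{BSV23} fails over a noncommutative base, even for a finite-dimensional semisimple algebra.

\medskip
Our functors are represented by a \emph{cocategory}, that is, a coalgebra with many objects.
Each way in which the functor could fail to be closed, monoidal, or full is witnessed by finitely many elements, and is repaired by adjoining finitely many objects.
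The strategy of adjoining witnesses step by step is that of Andr\'eka and Mikul\'as~\cite{AM94}, who represent residuated semigroups by binary relations.
In the categorical setting, the new objects must carry coassociative comultiplications, and the comparison maps must become injective as well as surjective.
We achieve this by combining a Rees matrix construction with the adjunction of multipliers.

\medskip
The paper is organised as follows.
Section~\ref{sec:prelim} fixes notation and introduces cocategories.
Section~\ref{sec:extension} contains the extension procedure.
The recognition theorems are proved in Section~\ref{sec:recognition}.
Section~\ref{sec:algebroids} treats cocontinuous monads: Day convolution, bialgebras, and gabi-algebroids.

\section{Closed categories and bimodules}\label{sec:prelim}

Throughout, \(\kk\) is a commutative ring, categories and functors are \(\kk\)-linear, and tensor products are bilinear.
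We suppress associators and unitors.

\subsection{Gabi-monads}

As in~\cite{HSZ26}, a monoidal category is \emph{closed} if every functor \(-\ot N\) has a right adjoint \([N,-]\).
It is \emph{biclosed} if every \(N\ot-\) has a right adjoint as well, the \emph{right internal hom}.
A lax monoidal functor \((U,\phi,\phi_0)\) between closed monoidal categories has a closed structure
\[
  \psi_{N,Y}\colon U[N,Y]\to[UN,UY],
\]
the transpose of \(U(\ev)\circ\phi_{[N,Y],N}\); see~\cite[Proposition~2.16]{HSZ26}.
It is \emph{strong closed} if \(\psi\) and \(\phi_0\) are invertible.

By~\cite[Theorem~3.6]{HSZ26}, gabi-monad structures on a monad \(T\) on \(\cC\) are the same as skew-closed structures on \(\cC^T\) for which the forgetful functor is strict closed.
The gabi-monad is \emph{normal} if this structure is normal-closed.
We will produce gabi-monads and Hopf monads as follows.

\begin{lemma}\label{lem:monad}
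Let \(U\colon\cE\to\cC\) be a strong closed functor between closed monoidal categories.
Suppose that \(U\) has a left adjoint \(F\), and that the comparison functor \(K\colon\cE\to\cC^T\) is an equivalence, where \(T=UF\).
\begin{enumerate}
\item The monad \(T\) is a normal gabi-monad, and \(K\) is strong closed.
\item If \(U\) is also strong monoidal, then \(T\) is a left Hopf monad, and \(K\) is strong monoidal.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\cite[Proposition~3.10]{HSZ26}, \(T\) is a gabi-monad and \(K\) is strong closed.
Normality passes along the strong closed equivalence \(K\).
In the second case, \(T\) is a bimonad and \(K\) is strong monoidal~\cite{Moe02,BV07}.
A bimonad on a closed monoidal category is left Hopf precisely when its category of algebras is closed and the forgetful functor is closed~\cite[Theorem~3.6]{BLV11}.
\end{proof}

We use three standard facts from~\cite{AR94}.
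A functor between locally presentable categories has a left adjoint if and only if it is accessible and preserves limits (Theorem~1.66).
An accessible functor preserves \(\kappa\)-filtered colimits and \(\kappa\)-presentable objects for arbitrarily large \(\kappa\) (Theorem~2.19).
The algebras of an accessible monad on a locally presentable category form a locally presentable category (Remark~2.78).

\subsection{Bimodules}

An \emph{algebra with enough idempotents} is a small linear category, written as \(R=\bigoplus_{i,j\in I}R_{ij}\) with \(R_{ij}R_{jk}\subseteq R_{ik}\).
Unital algebras are the case \(|I|=1\).
Bimodules are of the form \(X=\bigoplus_{i,j}X_{ij}\), and we write \(X_{i\bullet}=\bigoplus_kX_{ik}\) for the rows, which are right modules.
The category \(\Bim{R}\) is biclosed monoidal under \(\ot_R\), with
\[
  [X,Y]_{ij}=\Hom_R(X_{j\bullet},Y_{i\bullet}).
\]
Here \(\Hom_R\) denotes maps of right modules.
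The right internal hom is defined in the same way using columns.
Bimodule maps \(R\to X\) correspond to \emph{central families}: elements \(f_i\in X_{ii}\) with \(f_ir=rf_j\) for all \(r\in R_{ij}\).

\subsection{Cocategories}\label{ssec:cocat}

Let \(\cE\) be a closed monoidal category with finite direct sums.
Fix a small full subcategory \(\cA\) that contains \(\tu\) and is stable under tensor products and finite direct sums.

\begin{definition}
A \emph{cocategory} \(P\) in \(\cA\) consists of a set \(I\) of \emph{indices}, objects \(P_{ij}\in\cA\), and morphisms
\[
  \Delta_{ijk}\colon P_{ik}\to P_{ij}\ot P_{jk},\qquad\eps_i\colon P_{ii}\to\tu,\qquad i,j,k\in I,
\]
that are coassociative and counital.
In other words, \(P\) is a category enriched in \(\cA^{\op}\).
An \emph{extension} of \(P\) is a cocategory on a larger index set that restricts to \(P\) on \(I\).
We call \(P\) \emph{column-finite} if, for each \(j\), only finitely many \(P_{ij}\) are nonzero.
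\end{definition}

For \(X\in\cE\), put \(U(X)_{ij}=\cE(P_{ij},X)\).
The \emph{convolution}
\[
  U(X)_{ij}\times U(Y)_{jk}\to U(X\ot Y)_{ik},\qquad f*g=(f\ot g)\circ\Delta_{ijk},
\]
is associative and has the units \(\eps_i\).
Hence \(R=U(\tu)\) is an algebra with enough idempotents, and
\[
  U\colon\cE\to\Bim{R}
\]
is lax monoidal, with \(\phi(f\ot g)=f*g\) and \(\phi_0=\id\).
For \(x\in U(N)_{jk}\), write
\[
  x^{[i]}=(P_{ij}\ot x)\circ\Delta_{ijk}\colon P_{ik}\to P_{ij}\ot N .
\]
Under the identification \(U[N,Y]_{ij}\cong\cE(P_{ij}\ot N,Y)\), the closed structure of \(U\) becomes
\begin{equation}\label{eq:psi}
  \psi\colon\cE(P_{ij}\ot N,Y)\to\Hom_R\big(U(N)_{j\bullet},U(Y)_{i\bullet}\big),\qquad\psi(t)(x)=t\circ x^{[i]}.
\end{equation}
Reversing the tensor product and the order of the indices gives a \emph{mirror map}, from \(\cE(N\ot P_{jk},Y)\) to the left \(R\)-linear maps \(U(N)_{\bullet j}\to U(Y)_{\bullet k}\).

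\section{Extending cocategories}\label{sec:extension}

We keep the notation of Section~\ref{ssec:cocat} and fix a cocategory \(P\) with index set \(I\).

\subsection{Points and their morphisms}

A point prescribes how a new index will be attached to the old ones.

\begin{definition}
A \emph{point} over \(P\) is a tuple \(d=(a_d,L_d,z_d,N_d,b_d)\), where \(a_d,b_d\in I\), \(L_d,N_d\in\cA\), and
\[
  z_d\colon P_{a_db_d}\to L_d\ot N_d .
\]
An index \(i\in I\) is regarded as the point \((i,\tu,\eps_i,\tu,i)\).

A \emph{morphism} \((\alpha,\beta)\colon d\to e\) of points is a pair of morphisms
\[
  \alpha\colon P_{a_da_e}\ot L_e\to L_d,\qquad\beta\colon N_d\ot P_{b_db_e}\to N_e,
\]
such that the following equality of morphisms \(P_{a_db_e}\to L_d\ot N_e\) holds:
\begin{equation}\label{eq:morphism}
  (\alpha\ot N_e)(P_{a_da_e}\ot z_e)\Delta_{a_da_eb_e}=(L_d\ot\beta)(z_d\ot P_{b_db_e})\Delta_{a_db_db_e}.
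\end{equation}
\end{definition}

For points \(c,d,e\), put \(Q_{cd}=N_c\ot P_{b_ca_d}\ot L_d\).
Define \(\Delta^Q_{cde}\colon Q_{ce}\to Q_{cd}\ot Q_{de}\) by inserting into \(N_c\ot-\ot L_e\) the composite
\[
  P_{b_ca_e}\xrightarrow{\ \Delta\ }P_{b_ca_d}\ot P_{a_db_d}\ot P_{b_da_e}
  \xrightarrow{\ \id\ot z_d\ot\id\ }P_{b_ca_d}\ot L_d\ot N_d\ot P_{b_da_e}.
\]
These maps are coassociative because those of \(P\) are.
On \(I\), they restrict to the comultiplications of \(P\).

A morphism \((\alpha,\beta)\colon d\to e\) induces, for all points \(c\) and \(f\), maps
\begin{align*}
  \alpha_c&=(N_c\ot P_{b_ca_d}\ot\alpha)(N_c\ot\Delta_{b_ca_da_e}\ot L_e)\colon Q_{ce}\to Q_{cd},\\
  \beta_f&=(\beta\ot P_{b_ea_f}\ot L_f)(N_d\ot\Delta_{b_db_ea_f}\ot L_f)\colon Q_{df}\to Q_{ef}.
\end{align*}
The map \(\alpha_c\) acts at the right end of \(Q_{ce}\), and \(\beta_f\) acts at the left end of \(Q_{df}\).
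Coassociativity of \(P\) therefore gives
\begin{equation}\label{eq:ends}
  \Delta^Q_{cgd}\,\alpha_c=(Q_{cg}\ot\alpha_g)\Delta^Q_{cge},\qquad
  \Delta^Q_{egf}\,\beta_f=(\beta_g\ot Q_{gf})\Delta^Q_{dgf}
\end{equation}
for every point \(g\).
For the same reason, the maps \(\alpha\) of one morphism commute with the maps \(\beta\) of any other.
Finally, \eqref{eq:morphism} gives
\begin{equation}\label{eq:middle}
  (\alpha_c\ot Q_{ef})\Delta^Q_{cef}=(Q_{cd}\ot\beta_f)\Delta^Q_{cdf}.
\end{equation}

\subsection{Adjoining a configuration}

\begin{definition}
A \emph{configuration} over \(P\) is a directed graph \(J\) whose vertices are labelled by points and whose arrows are labelled by morphisms of points.
We require that there are no loops, no parallel arrows, and no pairs of composable arrows.
Distinct vertices may have the same label.
\end{definition}

Write \(d\le e\) if \(d,e\in J\) and either \(d=e\) or there is an arrow \(d\to e\).
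This is a partial order on \(J\).
For \(d=e\), the maps \(\alpha_c\) and \(\beta_f\) are understood to be identities.

For \(c,d\in I\sqcup J\), define
\[
  P'_{cd}=\begin{cases}Q_{cd}\oplus\tu,&c\le d,\\ Q_{cd},&\text{otherwise.}\end{cases}
\]
Let \(\Delta'_{cde}\colon P'_{ce}\to P'_{cd}\ot P'_{de}\) have the following components, all others being zero:
\begin{align*}
  \Delta^Q_{cde}&\colon Q_{ce}\to Q_{cd}\ot Q_{de},&
  \alpha_c&\colon Q_{ce}\to Q_{cd}\ot\tu&&\text{if }d\le e,\\
  \id&\colon\tu\to\tu\ot\tu\quad\text{if }c\le d\le e,&
  \beta_e&\colon Q_{ce}\to\tu\ot Q_{de}&&\text{if }c\le d.
\end{align*}
For \(d\in J\), let \(\eps_d\) be the projection of \(P'_{dd}\) onto the added summand \(\tu\).

\begin{lemma}\label{lem:extension}
These data define an extension \(P'\) of \(P\).
\end{lemma}
\begin{proof}
Counitality at an old index follows from that of \(P\).
At a new index, it holds because the components attached to \(d\le d\) are identities.

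For coassociativity, we compare the two maps \(P'_{cf}\to P'_{cd}\ot P'_{de}\ot P'_{ef}\) componentwise.
On the added summand \(\tu\), both are the identity onto \(\tu\ot\tu\ot\tu\) if \(c\le d\le e\le f\), and zero otherwise.
On \(Q_{cf}\), label each component by the types of its three factors.
\begin{itemize}
\item Type \((Q,Q,Q)\) is coassociativity of \(\Delta^Q\).
\item Types \((Q,Q,\tu)\) and \((\tu,Q,Q)\) are \eqref{eq:ends}.
\item Type \((Q,\tu,Q)\) is \eqref{eq:middle}.
\item Type \((\tu,Q,\tu)\) is the commutation of the maps \(\alpha\) and \(\beta\).
\item Types \((\tu,\tu,Q)\) and \((Q,\tu,\tu)\) involve two consecutive relations \(\le\). One of them is an equality, so the two sides agree.
\item Type \((\tu,\tu,\tu)\) vanishes on both sides.\qedhere
\end{itemize}
\end{proof}

We record some convolutions, valid in \(P'\) and in all of its extensions.
For \(i,k\in I\) and \(d\in J\), we have \(P'_{id}=P_{ia_d}\ot L_d\) and \(P'_{dk}=N_d\ot P_{b_dk}\).
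Thus each vertex \(d\) has canonical elements
\[
  u_d=\eps_{a_d}\ot L_d\in U(L_d)_{a_dd},\qquad v_d=N_d\ot\eps_{b_d}\in U(N_d)_{db_d}.
\]
Counitality of \(P\) gives
\begin{equation}\label{eq:uv}
  u_d*v_d=z_d,\qquad u_d^{[i]}=\id_{P_{ia_d}\ot L_d}\quad(i\in I).
\end{equation}
In particular, if \(L_d=\tu\) and \(a_d=j\), then \(P'_{id}=P_{ij}\), the element \(u_d\) lies in \(R_{jd}\), and
\begin{equation}\label{eq:copy}
  f*u_d=f\qquad\text{for all }i\in I\text{ and }f\in U(X)_{ij}.
\end{equation}

For an arrow \((\alpha,\beta)\colon d\to e\), let \(r\in R_{de}\) be the projection onto the added summand.
We may view \(\alpha\) as an element of \(U(L_d)_{a_de}\), and \(\beta\) as an element of \(U(N_e)_{db_e}\).
Then
\begin{equation}\label{eq:r}
  f*r=f\circ\alpha_i\quad\big(i\in I,\ f\in U(X)_{id}\big),\qquad u_d*r=\alpha,\qquad r*v_e=\beta .
\end{equation}
Consequently, in \(U(L_d)\ot_RU(N_e)\),
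\begin{equation}\label{eq:relation}
  u_d\ot\beta=u_d\ot(r*v_e)=(u_d*r)\ot v_e=\alpha\ot v_e .
\end{equation}

\subsection{Generic cocategories}

Consider the following properties of a cocategory.
\begin{enumerate}
\item[(G1)] The map \eqref{eq:psi} is bijective for all \(N\in\cA\), \(Y\in\cE\), and all indices.
\item[(G2)] For all \(X\in\cE\), the functor \(U\) induces a bijection \(\cE(\tu,X)\to\Bim{R}(R,UX)\).
\item[(G3)] The mirror map is bijective for all \(N\in\cA\), \(Y\in\cE\), and all indices.
\item[(G4)] The map \(\phi\colon UX\ot_RUY\to U(X\ot Y)\) is bijective for all \(X,Y\in\cA\).
\end{enumerate}

\begin{proposition}\label{prop:generic}
There is a cocategory in \(\cA\) satisfying \textup{(G1)--(G4)}, and there is a column-finite cocategory in \(\cA\) satisfying \textup{(G1)} and \textup{(G2)}.
Both have an index \(0\) with \(P_{00}=\tu\) and \(\eps_0=\id\).
\end{proposition}

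\begin{proof}
We first describe four kinds of finite configuration over a cocategory.

\smallskip\noindent\emph{Kind 1.}
Given \(N\in\cA\), \(x\in U(N)_{jk}\), and \(x'\in U(N)_{jk'}\), take the vertices
\[
  c=(j,N,0,0,j),\qquad d=(k,\tu,0,0,k),\qquad d'=(k',\tu,0,0,k'),
\]
and the arrows \((x,0)\colon c\to d\) and \((x',0)\colon c\to d'\).
Condition \eqref{eq:morphism} holds because its target is zero.

\smallskip\noindent\emph{Kind 2.}
These are the mirror images of the configurations of kind~1.

\smallskip\noindent\emph{Kind 3.}
Given \(X,Y\in\cA\) and \(z\in U(X\ot Y)_{ik}\), take the single vertex \((i,X,z,Y,k)\).

\smallskip\noindent\emph{Kind 4.}
Let \(X,Y\in\cA\), and let \(f_m\in U(X)_{ij_m}\) and \(g_m\in U(Y)_{j_mk}\) for \(1\le m\le n\).
Suppose that the elements \(z_m=f_m*g_m\) sum to zero.
Take the vertices
\begin{align*}
  c_m&=(i,X,z_m,Y,k),& e_m&=(j_m,\tu,g_m,Y,k)\qquad(1\le m\le n),\\
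  c_0&=(i,X,0,Y,k),& e_0&=(i,0,0,Y,k),\\
  &&e&=(i,X^{\oplus n},(z_1,\dots,z_n),Y,k).
\end{align*}
All arrows have \(\beta=Y\ot\eps_k\).
With \(p_m\colon X^{\oplus n}\to X\) the projections, their components \(\alpha\) are
\[
  c_m\xrightarrow{\ f_m\ }e_m,\qquad
  c_m\xrightarrow{\ \eps_i\ot p_m\ }e,\qquad
  c_0\xrightarrow{\ \eps_i\ot\sum_mp_m\ }e,\qquad
  c_0\xrightarrow{\ 0\ }e_0 .
\]
Condition \eqref{eq:morphism} reads \(f_m*g_m=z_m\), \(z_m=z_m\), \(\sum_mz_m=0\), and \(0=0\), respectively.

\smallskip
Start with the cocategory \(P^{(0)}\) that has the single index \(0\) and \(P_{00}=\tu\).
Obtain \(P^{(n+1)}\) from \(P^{(n)}\) by Lemma~\ref{lem:extension}, adjoining the disjoint union of all configurations of the four kinds.
These form a set, since \(\cA\) is small.
Let \(P\) be the union of the \(P^{(n)}\).
Any finitely many indices of \(P\) lie in some \(P^{(n)}\).
So every configuration associated with them occurs in \(P\), at a stage at which they all count as old indices.

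\smallskip\noindent\emph{Proof of \textup{(G1)}.}
Fix \(i,j,N\).
Any configuration of kind~1 for \(j\) and \(N\), adjoined after \(i\) has appeared, provides an element \(x'=u_c\) of \(U(N)_{j\bullet}\) with \(x'^{[i]}=\id\), by \eqref{eq:uv}.
Fix such an \(x'\).
Since \(\psi(t)(x')=t\), the map \(\psi\) is injective.

Let \(\theta\colon U(N)_{j\bullet}\to U(Y)_{i\bullet}\) be \(R\)-linear, and let \(x\in U(N)_{jk}\).
Choose a configuration \(d\leftarrow c\to d'\) of kind~1 for \(x\) and \(x'\), and let \(r\) belong to the arrow \(c\to d\).
For this arrow, \(\alpha_i=x^{[i]}\).
By \eqref{eq:copy} and \eqref{eq:r}, we have \(u_c*r=x*u_d\).
Applying \(\theta\) and using the same formulas gives
\[
  \theta(u_c)\circ x^{[i]}=\theta(u_c)*r=\theta(x)*u_d=\theta(x).
\]
The other arrow gives \(\theta(u_c)=\theta(u_c)\circ x'^{[i]}=\theta(x')\).
Hence \(\theta(x)=\theta(x')\circ x^{[i]}\) for every \(x\), that is, \(\theta=\psi(\theta(x'))\).

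\smallskip\noindent\emph{Proof of \textup{(G2)}.}
The functor \(U\) sends \(t\colon\tu\to X\) to the central family \((t\circ\eps_i)_i\).
This is injective because \(\eps_0=\id\).

Let \((f_i)_i\) be a central family and fix \(i\).
Take a configuration of kind~1 with \(j=0\), \(N=\tu\), \(k=i\), and \(x=x'=0\).
Since \(N_c=N_d=0\), we have \(P_{cc}=P_{cd}=P_{dd}=\tu\).
Centrality with respect to \(u_c\in R_{0c}\), \(r\in R_{cd}\), and \(u_d\in R_{id}\) gives, respectively,
\[
  f_0=f_c,\qquad f_c=f_d,\qquad f_i=f_d\circ\eps_i .
\]
Thus \(f_i=f_0\circ\eps_i\).

\smallskip\noindent\emph{Proof of \textup{(G3)}.}
This is the mirror image of the proof of (G1), using kind~2.

\smallskip\noindent\emph{Proof of \textup{(G4)}.}
Surjectivity follows from kind~3 and \eqref{eq:uv}.
Let \(\sum_mf_m\ot g_m\) lie in the kernel of \(\phi\), and take the associated configuration of kind~4.
By \eqref{eq:uv} and \eqref{eq:copy},
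\[
  f_m\ot g_m=f_m\ot(u_{e_m}*v_{e_m})=(f_m*u_{e_m})\ot v_{e_m}=f_m\ot v_{e_m}.
\]
For each arrow, \(\beta\) is the element \(v\) of its source.
Applying \eqref{eq:relation} to the two arrows leaving \(c_m\) therefore gives
\[
  f_m\ot v_{e_m}=u_{c_m}\ot v_{c_m}=(\eps_i\ot p_m)\ot v_e .
\]
Summing over \(m\) and applying \eqref{eq:relation} to the two arrows leaving \(c_0\), we find
\[
  \sum_mf_m\ot g_m=\Big(\eps_i\ot\sum_mp_m\Big)\ot v_e=u_{c_0}\ot v_{c_0}=0\ot v_{e_0}=0 .
\]

\smallskip\noindent\emph{The column-finite case.}
Repeat the construction using only kind~1.
The proofs of (G1) and (G2) are unchanged.
Every new vertex \(d\) now has \(N_d=0\), so \(Q_{de}=0\) for all \(e\).
Hence old columns acquire no new nonzero entries.
The column of \(d\) consists of the objects \(P_{ia_d}\ot L_d\) for old \(i\), together with at most two copies of \(\tu\).
By induction, all columns are finite.
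\end{proof}

\section{Recognition of closed categories}\label{sec:recognition}

We apply Proposition~\ref{prop:generic} in two settings.
\begin{enumerate}
\item[(P)] The category \(\cE\) is presentably closed.
Choose \(\kappa\) such that \(\cE\) is locally \(\kappa\)-presentable, \(\tu\) is \(\kappa\)-presentable, and \(\ot\) preserves \(\kappa\)-filtered colimits and \(\kappa\)-presentable objects.
Let \(\cA\) be a small subcategory as in Section~\ref{ssec:cocat} that consists of \(\kappa\)-presentable objects and contains all of them up to isomorphism.
Call a colimit \emph{admissible} if it is \(\kappa\)-filtered.
\item[(D)] The category \(\cE\) consists of the linear presheaves on a small monoidal category, with Day convolution~\cite{Day70}.
Let \(\cA\) consist, up to isomorphism, of the finite direct sums of representables.
Call every small colimit \emph{admissible}.
\end{enumerate}
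In both settings, \(\cE\) is the closure of \(\cA\) under admissible colimits.
These colimits are preserved by \(\ot\) in each variable, and by \(\cE(A,-)\) for \(A\in\cA\).

\begin{proposition}\label{prop:embedding}
In either setting, let \(P\) be a cocategory in \(\cA\) satisfying \textup{(G1)} and \textup{(G2)}.
Then \(U\) is fully faithful and strong closed, preserves admissible colimits, and has a left adjoint.
If \(P\) also satisfies \textup{(G3)} and \textup{(G4)}, then \(U\) is strong monoidal and preserves all right internal homs that exist.
\end{proposition}
\begin{proof}
Limits and colimits of bimodules are computed componentwise.
So \(U\) preserves limits and admissible colimits, and thus has a left adjoint.

Both sides of \eqref{eq:psi} turn admissible colimits in \(N\) into limits.
Hence (G1) extends to all \(N\in\cE\), and \(U\) is strong closed.
Together with (G2), this gives bijections
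\[
  \cE(N,Y)\cong\cE(\tu,[N,Y])\cong\Bim{R}(R,U[N,Y])\cong\Bim{R}(R,[UN,UY])\cong\Bim{R}(UN,UY).
\]
Since \(\psi\) is the transpose of \(U(\ev)\circ\phi\), their composite is the action of \(U\) on morphisms.
So \(U\) is fully faithful.

Property (G3) extends to all \(N\in\cE\) in the same way, and then says that right internal homs are preserved.
Both sides of (G4) preserve admissible colimits in each variable, so (G4) extends to all \(X,Y\in\cE\).
\end{proof}

\subsection{Hopf monads over algebras with enough idempotents}

\begin{theorem}\label{thm:hopf}
Every presentably closed category admits a fully faithful, strong monoidal, strong closed right adjoint functor to \(\Bim{R}\), for some algebra \(R\) with enough idempotents.
It is therefore the category of algebras of an idempotent left Hopf monad on \(\Bim{R}\).
The functor also preserves all right internal homs that exist.
\end{theorem}
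\begin{proof}
Combine Propositions~\ref{prop:generic} and~\ref{prop:embedding} in setting (P).
A fully faithful right adjoint is monadic and its monad is idempotent, so Lemma~\ref{lem:monad} applies.
\end{proof}

If the category is biclosed, the mirror image of Lemma~\ref{lem:monad} shows that the monad is right Hopf as well.

\subsection{Gabi-monads over unital algebras}

\begin{theorem}\label{thm:gabi}
A closed monoidal category \(\cE\) is equivalent, as a closed category, to the algebras of an accessible normal gabi-monad on the bimodules over some unital algebra if and only if it is presentably closed.
The monad can then be chosen idempotent.
\end{theorem}
\begin{proof}
Let \(T\) be an accessible gabi-monad on bimodules whose algebras are equivalent to \(\cE\) as a closed category.
Then \(\cE\) is locally presentable.
For some \(\kappa\), the forgetful functor creates limits and \(\kappa\)-filtered colimits, and it preserves internal homs.
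Hence every functor \([-,Y]\) on \(\cE\) turns \(\kappa\)-filtered colimits into limits.
Since \(\cE(X\ot N,Y)\cong\cE(X,[N,Y])\), every functor \(X\ot-\) preserves \(\kappa\)-filtered colimits.
Every \(-\ot N\) preserves all colimits, so \(\ot\) is accessible.

Conversely, let \(\cE\) be presentably closed.
In setting (P), choose a column-finite cocategory \(P\) satisfying (G1) and (G2), with associated functor \(U\) and algebra \(R\).
Put
\[
  \widehat{U}X=\prod_{i,j}U(X)_{ij},\qquad(f*g)_{ik}=\sum_jf_{ij}*g_{jk}.
\]
The sum is finite because \(P\) is column-finite.
Thus \(\widehat{R}=\widehat{U}\tu\) is a unital algebra, whose unit is the diagonal family \((\eps_i)_i\), and
\[
  \widehat{U}\colon\cE\to\Bim{\widehat{R}}
\]
is lax monoidal with identity unit constraint.
The functor \(\widehat{U}\) is represented by \(\bigoplus_{i,j}P_{ij}\).
So it is accessible and preserves limits, and therefore has a left adjoint.

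We show that \(\widehat{U}\) is strong closed.
Regard \(\eps_k\) as an idempotent of \(\widehat{R}\).
By column-finiteness,
\[
  (\widehat{U}X)\eps_k=\bigoplus_iU(X)_{ik},\qquad
  \widehat{U}X=\prod_k(\widehat{U}X)\eps_k,\qquad
  UX=\bigoplus_k(\widehat{U}X)\eps_k .
\]
A right \(\widehat{R}\)-linear map \(\theta\colon\widehat{U}N\to\widehat{U}Y\) satisfies \(\theta(x)\eps_k=\theta(x\eps_k)\).
It therefore restricts to a map \(UN\to UY\), and it is determined by this restriction.
Consider the maps
\[
  \widehat{U}[N,Y]\xrightarrow{\ \widehat{\psi}\ }\Hom_{\widehat{R}}(\widehat{U}N,\widehat{U}Y)
  \hookrightarrow\Hom_R(UN,UY)\cong\prod_{i,j}\Hom_R\big(U(N)_{j\bullet},U(Y)_{i\bullet}\big).
\]
The last identification holds because each column of \(UY\) has finitely many nonzero entries.
The composite is the product of the maps \eqref{eq:psi}, so it is bijective by Proposition~\ref{prop:embedding}.
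Since the middle map is injective, \(\widehat{\psi}\) is bijective.

An element of \(\widehat{U}X\) that commutes with \(\widehat{R}\) commutes with every \(\eps_k\).
So it is diagonal, and is a central family in \(UX\).
By (G2), it comes from a unique morphism \(\tu\to X\).
As in the proof of Proposition~\ref{prop:embedding}, it follows that \(\widehat{U}\) is fully faithful.
Its monad is thus idempotent and accessible, and Lemma~\ref{lem:monad} concludes the proof.
\end{proof}

\begin{remark}
The algebras in Theorems~\ref{thm:hopf} and~\ref{thm:gabi} are large, and we do not claim that the embeddings are right exact.
Section~\ref{sec:algebroids} gives cases in which the monads can be chosen cocontinuous.
\end{remark}

\subsection{Hopf monads over unital algebras}

The next result shows that the conclusions of Theorems~\ref{thm:hopf} and~\ref{thm:gabi} cannot be combined.

\begin{theorem}\label{thm:no-hopf}
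Let \(\kk\) be a field and \(H\) an infinite-dimensional Hopf algebra.
For no unital algebra \(R\) is there a bimonad on \(\Bim{R}\) whose category of algebras is monoidally equivalent to the category \(\cM^H\) of right \(H\)-comodules.
\end{theorem}
\begin{proof}
Otherwise, there is a faithful strong monoidal functor \(U\colon\cM^H\to\Bim{R}\) with a left adjoint \(F\).
Put \(C=F(R\ot R)\).
Then \(UX\cong\cM^H(C,X)\) naturally as abelian groups, and \(C\ne0\).
By the Yoneda lemma, the natural map
\[
  UX\times UY\to UX\ot_RUY\cong U(X\ot Y)
\]
is given by \((f,g)\mapsto(f\ot g)\circ D\) for some colinear map \(D\colon C\to C\ot C\).
Hence every colinear map \(C\to X\ot Y\) is a finite sum of maps of the form \((f\ot g)\circ D\).

Choose \(0\ne c\in C\), and a finite-dimensional subcomodule \(V\subseteq C\) with \(D(c)\in V\ot V\).
Let \(W\subseteq H\) be a finite-dimensional subspace containing the coefficients of \(V\).
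A colinear map \(f\colon C\to H\) satisfies \(f(v)=\eps(f(v_{(0)}))v_{(1)}\), so \(f(V)\subseteq W\).
Thus every colinear map \(C\to H\ot H\) sends \(c\) into \(W\ot H\).

Now choose \(h\in H\setminus W\) and \(\lambda\in C^*\) with \(\lambda(c)=1\).
The map
\[
  \varphi\colon C\to H\ot H,\qquad\varphi(v)=\lambda(v_{(0)})\,h_{(1)}\ot S(h_{(2)})v_{(1)},
\]
is colinear for the diagonal coaction.
However, \((\id\ot\eps)\varphi(c)=h\notin W\), a contradiction.
\end{proof}

For example, let \(G\) be an affine group scheme that is not finite.
Its rational representations are the algebras of a normal gabi-monad on the bimodules over a unital algebra, but never those of a Hopf monad on such a base.

\section{Hopf algebroids and gabi-algebroids}\label{sec:algebroids}

For a unital algebra \(R\), the cocontinuous monads on \(\Bim{R}\) are those of the form \(A\ot_{R^e}-\) for an algebra map \(R^e=R\ot R^{\op}\to A\).
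Bimonad structures on such a monad are bialgebroid structures on \(A\)~\cite{Szl03}, and left Hopf monad structures are left Hopf algebroid structures~\cite[Section~7]{BLV11}.
We use the same names for cocontinuous monads over algebras with enough idempotents.
By analogy, we call a cocontinuous gabi-monad on \(\Bim{R}\) a \emph{gabi-algebroid}.
In each case, the algebras of the monad are called \emph{modules}.

\subsection{Day convolution and small categories}

\begin{corollary}\label{cor:small}
Let \(\cC\) be a small monoidal category.
\begin{enumerate}
\item The presheaves on \(\cC\), under Day convolution, are the modules over a left and right Hopf algebroid whose base has enough idempotents.
\item For some algebra \(R\) with enough idempotents, there is a fully faithful strong monoidal functor \(\cC\to\Bim{R}\) that preserves all left and right internal homs that exist.
\item If \(\cC\) is closed, it has a fully faithful strong closed functor to the bimodules over a unital algebra.
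\end{enumerate}
\end{corollary}
\begin{proof}
Apply Propositions~\ref{prop:generic} and~\ref{prop:embedding} in setting (D).
Here \(U\) preserves all colimits, so its monad is cocontinuous.
Lemma~\ref{lem:monad} and its mirror image give (1).

The Yoneda embedding is strong monoidal and preserves the internal homs that exist.
Composing it with \(U\) gives (2), and composing it with the functor of Theorem~\ref{thm:gabi} gives (3).
\end{proof}

\begin{remark}
Let \(\kk\ne0\).
The free linear category on an ordinary biclosed monoidal category is again biclosed monoidal, and contains the original one faithfully.
So an equation between canonical morphisms holds in all biclosed monoidal categories if and only if it holds for bimodules over all algebras with enough idempotents.
\end{remark}

\subsection{Bialgebras}

The following proof uses the classical functor from modules to two-sided Hopf modules; see~\cite{Sch94}, and~\cite{Sar21} for the case without an antipode.
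We work with right modules; for left modules, pass to the opposite algebra.

\begin{theorem}\label{thm:bialgebra}
Let \(B\) be a bialgebra over a field.
Then \(\cM_B\) is monoidally equivalent to the category of modules over a left Hopf algebroid, whose base is an algebra with enough idempotents.
\end{theorem}
\begin{proof}
Let \(\cE\) be the category of left \(B\)-comodules, and let \(\cA\) consist of the finite-dimensional ones.
This is setting (P) with \(\kappa=\aleph_0\).
Choose a cocategory \(P\) satisfying (G1)--(G4), with associated functor \(U\colon\cE\to\Bim{R}\).
Since \(B\) is an algebra in \(\cE\), the bimodule \(R'=UB\) is an algebra with enough idempotents.

For \(N\in\cM_B\), let \(\Psi N=B\ot N\), with the coaction on the first factor.
This is a \(B\)-bimodule in \(\cE\) under
\[
  a\cdot(b\ot n)\cdot c=abc_{(1)}\ot nc_{(2)} .
\]
We have \(\Psi\kk=B\), and there are balanced bimodule maps in \(\cE\),
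\[
  \mu\colon\Psi M\ot\Psi N\to\Psi(M\ot N),\qquad(b\ot m)\ot(c\ot n)\mapsto bc_{(1)}\ot mc_{(2)}\ot n .
\]
These make \(U'=U\Psi\colon\cM_B\to\Bim{R'}\) lax monoidal, with \(U'\kk=R'\).

\smallskip\noindent\emph{Monadicity.}
Since \(\Psi N\) is a cofree comodule, \(U'(N)_{ij}\cong\Hom_\kk(P_{ij},N)\).
The spaces \(P_{ij}\) are finite-dimensional and \(P_{00}=\kk\).
Thus \(U'\) is conservative and preserves all limits and colimits.
By Beck's theorem it is monadic, and its monad is cocontinuous.

\smallskip\noindent\emph{Tensor products.}
Let \(N_0\) denote \(N\) with the trivial coaction.
Then \(\Psi N=B\ot N_0\) as a left \(B\)-module in \(\cE\).
As \(U\) is strong monoidal, \(U'N\cong R'\ot_RUN_0\), and so
\[
  U'M\ot_{R'}U'N\cong U(\Psi M)\ot_RUN_0\cong U(\Psi M\ot N_0)=U'(M\ot N).
\]
This is the monoidal constraint of \(U'\), as one sees by putting \(c=1\) in \(\mu\).
Hence \(U'\) is strong monoidal.

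\smallskip\noindent\emph{Internal homs.}
The internal hom of \(\cM_B\) is \([N,Y]=\Hom_B(B\ot N,Y)\), where \(B\ot N\) has the diagonal action.
Its action and evaluation are given by \((wc)(b\ot n)=w(cb\ot n)\) and \(\ev(w\ot n)=w(1\ot n)\).

By Proposition~\ref{prop:embedding}, the \(R\)-linear maps \(U'(N)_{j\bullet}\to U'(Y)_{i\bullet}\) are the maps \(\psi(t)\) for colinear \(t\colon P_{ij}\ot\Psi N\to\Psi Y\).
For \(x\in U(\Psi N)_{jk}\) and \(y\in U(B)_{kl}\), we have
\[
  \psi(t)(x)*y=\psi(t\ot B)(x*y).
\]
The elements \(x*y\) span \(U(\Psi N\ot B)_{j\bullet}\), and \(\psi\) is injective.
So \(\psi(t)\) is \(R'\)-linear if and only if \(t\) is right \(B\)-linear.
Composition with \(\eps\ot Y\) identifies the colinear \(B\)-linear maps into \(\Psi Y\) with the \(B\)-linear maps into \(Y\).
Therefore
\[
  \Hom_{R'}\big(U'(N)_{j\bullet},U'(Y)_{i\bullet}\big)\cong\Hom_B(P_{ij}\ot B\ot N,Y)\cong\Hom_\kk(P_{ij},[N,Y])\cong U'[N,Y]_{ij}.
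\]
Under the first bijection, the closed structure of \(U'\) sends \(w\colon P_{ij}\to[N,Y]\) to the map
\[
  p\ot c\ot n\mapsto\ev(w(p)c\ot n)=w(p)(c\ot n).
\]
It is thus inverse to the displayed composite, and \(U'\) is strong closed.
Lemma~\ref{lem:monad} concludes the proof.
\end{proof}

\subsection{A normal gabi-algebroid that is not Hopf}

\begin{theorem}\label{thm:algebroid}
Over every field, there are a \(7\)-dimensional algebra \(R\) and a normal gabi-algebroid over \(R\), with total algebra \(A=M_7(\kk)\times M_6(\kk)\), whose underlying monad admits no bimonad structure.
\end{theorem}
\begin{proof}
Let \(\Lambda=\kk[x]/(x^2)\), and consider the right \(\Lambda\)-modules \(G_0=\Lambda\oplus\kk\) and \(G_1=\Lambda\).
Grade the algebra \(\End_\Lambda(G_0\oplus G_1)\) by \(\mathbb{Z}/2\), with components
\[
  S_a=\bigoplus_{p\in\mathbb{Z}/2}\Hom_\Lambda(G_p,G_{p+a}).
\]
Put \(\Omega=\End_\Lambda(G_0)\) and \(R=S_0=\Omega\times\Lambda\).
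Then \(\dim S_0=7\) and \(\dim S_1=6\).

Each \(G_p\) is a generator, so \(\Hom_\Lambda(G_p,-)\) is fully faithful as a functor to \(\End_\Lambda(G_p)\)-modules~\cite{GP64}.
Hence left multiplication induces isomorphisms
\begin{equation}\label{eq:reflexive}
  S_{a+b}=\bigoplus_p\Hom_\Lambda(G_{p+a},G_{p+b})\xrightarrow{\ \cong\ }\Hom_R(S_a,S_b).
\end{equation}
Define a functor from \(\mathbb{Z}/2\)-graded vector spaces to \(\Bim{R}\) by
\[
  UV=(V_0\ot S_0)\oplus(V_1\ot S_1).
\]
The multiplication of \(S_0\oplus S_1\) makes \(U\) lax monoidal, with \(U\kk=R\).
Its closed structure is
\[
  \bigoplus_{a,b}\Hom_\kk(V_a,W_b)\ot S_{a+b}\to\Hom_R(UV,UW).
\]
This is bijective by \eqref{eq:reflexive}, since the \(S_a\) are finite-dimensional.

Put \(A=\End_\kk(S_0)\times\End_\kk(S_1)\).
The assignment \(V\mapsto UV\) is an equivalence onto the left \(A\)-modules, under which \(U\) becomes restriction along the evident map \(R^e\to A\).
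By Lemma~\ref{lem:monad}, \(A\ot_{R^e}-\) is a normal gabi-monad.

Suppose that this monad had a bimonad structure.
Then \(S_1\ot_RS_1\) would underlie an \(A\)-module, so it would be a direct sum of copies of \(S_0\) and \(S_1\).
Write \(G=G_0\) and \(G^*=\Hom_\Lambda(G,\Lambda)\), so that \(S_1=G\oplus G^*\).
Then
\[
  S_1\ot_RS_1=(G\ot_\Lambda G^*)\oplus(G^*\ot_\Omega G).
\]
This bimodule lies in the diagonal blocks of \(R=\Omega\times\Lambda\), whereas \(S_1\) lies in the off-diagonal ones.
So it is isomorphic to \(R^{\oplus n}\) for some \(n\).
Since \(\Lambda\) is a direct summand of \(G\), we have \(G^*\ot_\Omega G\cong\Lambda\), which forces \(n=1\).
Hence also \(G\ot_\Lambda G^*\cong\Omega\), and \(\Omega\) is Morita equivalent to \(\Lambda\).
This is impossible, as \(\Omega\) has two simple modules and \(\Lambda\) has one.
\end{proof}

\begin{thebibliography}{BLV11}

\bibitem[AR94]{AR94}
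J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem[AM94]{AM94}
H.~Andr\'eka and S.~Mikul\'as, Lambek calculus and its relational semantics: completeness and incompleteness, \emph{J. Logic Lang. Inform.} 3 (1994).

\bibitem[BSV23]{BSV23}
J.~Berger, P.~Saracco, and J.~Vercruysse, Everybody knows what a normal gabi-algebra is, arXiv:2308.09449.

\bibitem[BLV11]{BLV11}
A.~Brugui\`eres, S.~Lack, and A.~Virelizier, Hopf monads on monoidal categories, \emph{Adv. Math.} 227 (2011).

\bibitem[BV07]{BV07}
A.~Brugui\`eres and A.~Virelizier, Hopf monads, \emph{Adv. Math.} 215 (2007).

\bibitem[Day70]{Day70}
B.~Day, On closed categories of functors, in \emph{Reports of the Midwest Category Seminar IV}, Lecture Notes in Math. 137, Springer, 1970.

\bibitem[Day72]{Day72}
B.~Day, A reflection theorem for closed categories, \emph{J. Pure Appl. Algebra} 2 (1972).

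\bibitem[Dem26]{Dem26}
M.~Demirdilek, Grothendieck--Verdier functors, arXiv:2601.14812.

\bibitem[GP64]{GP64}
P.~Gabriel and N.~Popescu, Caract\'erisation des cat\'egories ab\'eliennes avec g\'en\'erateurs et limites inductives exactes, \emph{C. R. Acad. Sci. Paris} 258 (1964).

\bibitem[Hai02]{Hai02}
P.~H.~Hai, An embedding theorem for abelian monoidal categories, \emph{Compositio Math.} 132 (2002).

\bibitem[HSZ26]{HSZ26}
S.~Halbig, P.~Saracco, and T.~Zorman, Gabi-monads, arXiv:2607.27846.

\bibitem[Hay99]{Hay99}
T.~Hayashi, A canonical Tannaka duality for finite semisimple tensor categories, arXiv:math/9904073.

\bibitem[Lap77]{Lap77}
M.~L.~Laplaza, Embedding of closed categories into monoidal closed categories, \emph{Trans. Amer. Math. Soc.} 233 (1977).

\bibitem[Moe02]{Moe02}
I.~Moerdijk, Monads on tensor categories, \emph{J. Pure Appl. Algebra} 168 (2002).

\bibitem[Sar21]{Sar21}
P.~Saracco, Antipodes, preantipodes and Frobenius functors, \emph{J. Algebra Appl.} 20 (2021).

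\bibitem[Sch94]{Sch94}
P.~Schauenburg, Hopf modules and Yetter--Drinfel'd modules, \emph{J. Algebra} 169 (1994).

\bibitem[Szl03]{Szl03}
K.~Szlach\'anyi, The monoidal Eilenberg--Moore construction and bialgebroids, \emph{J. Pure Appl. Algebra} 182 (2003).

\bibitem[Zor26]{Zor26}
T.~Zorman, Categorical reconstruction theory, arXiv:2602.19860.

\end{thebibliography}

\end{document}
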